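\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Separating semigroups of $(M-2)$-curves]{Separating semigroups of real $(M-2)$-curves and application to plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separating semigroup of every separating real curve of genus $g$ with $g-1$ real components. For $g\geq 4$, exactly three semigroups occur up to renumbering, and we also determine the hyperbolic semigroup. We then answer two questions of Manzaroli on plane curves: the separating gonality of an $(M-2)$-curve does not depend only on its isotopy type, and Orevkov's inequality on complex orientations is attained by $(M-2)$-curves in every degree $4j+1\geq 5$.
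\end{abstract}

\maketitle

\section*{Introduction}

This article has two parts. In the first one, the residue theorem is used to find all the degrees that a separating morphism can have on the real components of an $(M-2)$-curve. The second one draws consequences for plane curves. It relies on proposition \ref{crit} and on sections \ref{pencils}, \ref{classif} and \ref{occur}.

\subsection*{About separating semigroups}
A real curve $X$ of genus $g$ is \textit{separating} if $X(\C)\smallsetminus X(\R)$ is disconnected. The number $r$ of components $X_1,\ldots,X_r$ of $X(\R)$ is then one of $g+1,g-1,g-3,\ldots$ One speaks of an \textit{$M$-curve} if $r=g+1$ and of an \textit{$(M-2)$-curve} if $r=g-1$.

A real morphism $f:X\to\P^1$ is \textit{separating} if $f^{-1}(\P^1(\R))=X(\R)$. It restricts to a covering $X_i\to\P^1(\R)$ of some degree $d_i\geq 1$. Ahlfors \cite{ahl} proved that every separating curve has such a morphism. The least possible degree is the \textit{separating gonality}. It is at most $(g+r+1)/2$ by a theorem of Gabard \cite{gab}, and Coppens \cite{cop} showed that this bound is sharp.

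Kummer and Shaw \cite{ks} introduced the \textit{separating semigroup} $\Sep(X)$, made of all the vectors $(d_1,\ldots,d_r)$ obtained in this way. The \textit{hyperbolic semigroup} $\Hyp(X)$ consists of the vectors which come from a morphism with $f^*\mathcal{O}(1)$ very ample. The problem is to compute them.

\subsubsection*{Known cases}
Both semigroups were found in \cite{ks} for $M$-curves. Orevkov computed $\Sep(X)$ for hyperelliptic curves and in genus $3$ \cite{or1}, then in genus $4$ \cite{or4}. Plane quintics were treated by Magin and Orevkov \cite{mago}. Magin \cite{mag} proved that each genus gives only finitely many semigroups. For $(M-2)$-curves, Manzaroli constructed totally real pencils and obtained partial information on $\Sep(X)$, see \cite[Lemma 2.9]{man}. Elements of total degree $g$ are the subject of a recent note of Mikhalkin and Orevkov \cite{mo}. We have not seen its text, and our statements about these particular elements may overlap with it.

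\subsubsection*{Results}
We solve the problem for $(M-2)$-curves of any genus. Write $\one=(1,\ldots,1)$ and $S_i=\{d\in\N^r,\ d_i\geq 2\}$. For $g\geq 4$, we prove that $\Sep(X)$ is one of
$$
S_i,\qquad S_i\cup\{\one\},\qquad \N^r,
$$
we tell which case holds (theorem \ref{main}), and we show that all of them occur in each genus (theorem \ref{all}). The middle case corresponds to a vanishing theta characteristic with a particular distribution of signs. Theorem \ref{hyp} gives $\Hyp(X)$. Along the way, proposition \ref{canon} answers the question of \cite[section 2.2]{ks} on separating canonical pencils. Curves with $r<g-1$ are not treated here.

\subsubsection*{Method}
A fibre of a separating morphism carries a linear relation, with positive coefficients, between the values of holomorphic forms. This consequence of the residue theorem is classical. It is the tool of \cite{or1,or2,or4}, and the idea of testing the relation on a square is taken from \cite{or2}. What we add is a reduction. Imposing one positive linear condition on each component but one, or but two, leaves a pencil or a net of forms with very few free zeros. The problem then becomes one of convexity in the plane.

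\subsection*{About plane curves}
In \cite[Question 2.8]{man}, Manzaroli asks two questions. Can two plane $(M-2)$-curves with the same degree and the same isotopy type have different separating gonalities? Is the first inequality of \cite[Theorem 1.1]{or2} attained by an $(M-2)$-curve in each degree $4j+1$? Both answers are positive (theorems \ref{sextic} and \ref{sharp}). We also compute the separating semigroup of every curve attaining this inequality.

\subsection*{Contents}
Sections \ref{measures} to \ref{hypsec} form the first part. Section \ref{measures} translates separating morphisms into measures. Sections \ref{pencils} and \ref{nets} contain the reductions to one and to two components. Section \ref{theta} deals with morphisms of degree $g-1$. The classification is stated in section \ref{classif}, its cases are realized in section \ref{occur}, and section \ref{hypsec} is devoted to $\Hyp(X)$. The second part treats sextics in section \ref{sextics} and Orevkov's inequality in section \ref{extremal}. One perturbation lemma is postponed to appendix \ref{aphilb}.

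\part{Semigroups of $(M-2)$-curves}

\section*{Notations}

Curves are smooth, projective and geometrically irreducible over $\R$. For a separating curve $X$, we fix a component $X_+$ of $X(\C)\smallsetminus X(\R)$ and orient $X(\R)$ as its boundary. This is the \textit{complex orientation}. We write $\N=\{1,2,\ldots\}$, we denote by $e_1,\ldots,e_r$ the standard basis of $\Z^r$, and $|d|=\sum d_i$.

The space of real holomorphic $1$-forms on $X$ is denoted by $\Omega$; it has dimension $g$. We choose a positively directed vector field $\tau$ along $X(\R)$ and set $\omega(P)=\omega_P(\tau_P)$. Each $\omega\in\Omega$ thus becomes a real function on $X(\R)$, whose signs and zeros do not depend on $\tau$. Zeros are counted with multiplicities. By Stokes' formula,
\begin{equation}\label{stokes}
\sum_{j=1}^r\int_{X_j}\omega=0\qquad\textrm{for all }\omega\in\Omega.
\end{equation}

\section{Residues and balanced measures}\label{measures}

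\subsection*{Context}
In this section, $X$ is any separating curve.

\begin{defn}
A \emph{measure} is a nonempty finite sum $\mu=\sum c_P\delta_P$, with $P\in X(\R)$ and $c_P>0$. The points $P$ are its \emph{atoms}. Its \emph{type} is $(d_1,\ldots,d_r)$, where $d_j$ is the number of atoms on $X_j$. It is \emph{balanced} if $\mu(\omega)=\sum c_P\,\omega(P)$ vanishes for every $\omega\in\Omega$.
\end{defn}

We recall the proof of the following classical criterion.

\begin{prop}\label{crit}
A finite subset of $X(\R)$ is the set of atoms of a balanced measure if and only if it is a fibre of a separating morphism. Hence a balanced measure has atoms on all components, and $\Sep(X)$ is the set of types of balanced measures.
\end{prop}

\begin{proof}
At each $P\in X(\R)$, take a real local coordinate $t_P$ with $dt_P(\tau_P)=1$. Locally, $X_+$ is given by $\Im t_P>0$.

Let $f$ be separating. After a real change of coordinate on $\P^1$, the given fibre is the set of poles and $\Im f>0$ on $X_+$. This inequality forces the principal part at a pole $P$ to be $-c_P/t_P$ with $c_P>0$. The sum of the residues of $f\omega$ is zero, so $\sum c_P\,\omega(P)=0$. The poles being simple, their number on $X_j$ is $d_j$.

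Conversely, let $\sum c_P\delta_P$ be balanced. By the converse of the residue theorem \cite[Theorem 18.2]{for}, some meromorphic function $f$ has exactly the principal parts $-c_P/t_P$. Averaging with its conjugate, we may take $f$ real. The harmonic function $\Im f$ on $X_+$ is not constant and has a nonnegative lower limit at every boundary point. It is therefore positive on $X_+$, and negative on the other half. So $f$ is separating.
\end{proof}

\begin{lem}\label{harm}
Let $S$ be a nonempty proper subset of $\{1,\ldots,r\}$. Some $\eta_S\in\Omega$ is negative on the $X_j$ with $j\in S$ and positive on the other components.
\end{lem}

\begin{proof}
Let $u$ be harmonic on $X_+$, with boundary value $0$ on the $X_j$ with $j\in S$ and $1$ on the others. Along the boundary, the holomorphic form $-2i\,\partial u$ is real and is given by the outer normal derivative of $u$. It extends by reflection to an element of $\Omega$, and Hopf's lemma gives its signs.
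\end{proof}

\begin{lem}\label{elim}
Let $I$ be a proper subset of $\{1,\ldots,r\}$ and, for $l\in I$, let $\mu_l$ be a measure on $X_l$. Set
$$
W=\{\omega\in\Omega,\ \mu_l(\omega)=0\textrm{ for all }l\in I\}.
$$
\begin{enumerate}
\item The space $W$ has dimension $g-|I|$.
\item Let $\nu$ be a measure which vanishes on $W$ and has no atom on the $X_l$, $l\in I$. Then $\nu+\sum c_l\mu_l$ is balanced for some $c_l>0$.
\item If $i,j\notin I$ are distinct, some $\eta\in W$ is positive on $X_i$ and negative on $X_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that a nontrivial combination $\sum c_l\mu_l$ vanishes on $\Omega$. Up to a change of sign, $S=\{l,\ c_l<0\}$ is nonempty. The combination is then positive on $\eta_S$, which is absurd.

(2) There are real numbers $c_l$ such that $\nu+\sum c_l\mu_l$ vanishes on $\Omega$. If $S=\{l,\ c_l\leq 0\}$ were nonempty, its value on $\eta_S$ would be positive.

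(3) Otherwise, the origin of $W^*$ lies in the convex hull of the functionals $\delta_P$, $P\in X_i$, and $-\delta_P$, $P\in X_j$. Some combination $\nu_i-\nu_j+\sum c_l\mu_l$ then vanishes on $\Omega$, where $\nu_i,\nu_j$ are zero or measures on $X_i,X_j$, and are not both zero. But it is positive on $\eta_S$ for $S=\{j\}\cup\{l,\ c_l<0\}$.
\end{proof}

\section{Reduction to one component}\label{pencils}

\subsection*{Context}
From here to the end of the first part, $X$ is separating, $g\geq 2$ and $r=g-1$.

\medbreak

The following count will be used throughout.

\begin{rem}\label{count}
A nonzero $\omega\in\Omega$ has $2g-2=2r$ complex zeros, and an even number of them on each $X_j$. If a measure on $X_j$ vanishes on $\omega$, then $\omega$ has a zero on $X_j$, hence at least two.
\end{rem}

\begin{prop}\label{canon}
The forms of $\Omega$ whose integral over each $X_j$ is zero make up a pencil without base points. It defines a separating morphism of type $(2,\ldots,2)$.
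\end{prop}

\begin{proof}
By (\ref{stokes}), these forms make up a space of dimension at least $g-(r-1)=2$. A nonzero element changes sign on each $X_j$. By remark \ref{count}, it has two simple zeros on each $X_j$ and no other zero. A base point, or a third dimension, would produce an element with a multiple zero. The claim follows.
\end{proof}

Fix an index $i$. A \textit{system} for $X_i$ is a family $(\mu_j)_{j\neq i}$, where $\mu_j$ is a measure on $X_j$. It is a \textit{system of points} if each $\mu_j$ is of the form $\delta_{P_j}$. The forms on which all the $\mu_j$ vanish make up a space $V$ of dimension $2$ (lemma \ref{elim}). By remark \ref{count}, a nonzero element of $V$ has at most two zeros on $X_i$.

\begin{defn}
The system is \emph{interior} if every nonzero element of $V$ changes sign on $X_i$. It is \emph{critical} if the elements of $V$ have a common zero on $X_i$. It is \emph{exterior} if some element of $V$ is positive on $X_i$.
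\end{defn}

\begin{prop}\label{tri}
Every system is of exactly one of these three kinds.
\begin{enumerate}
\item If it is interior, the map $P\mapsto\R_{>0}\,\delta_P|_V$ is a homeomorphism from $X_i$ onto the circle of rays of $V^*$. There is a measure on $X_i$ with $n$ atoms vanishing on $V$ if and only if $n\geq 2$.
\item If it is critical, with common zero $P$, the measures on $X_i$ vanishing on $V$ are the multiples of $\delta_P$.
\item If it is exterior, no measure on $X_i$ vanishes on $V$.
\end{enumerate}
Being interior and being exterior are open conditions on the functionals $\mu_j\in\Omega^*$.
\end{prop}

\begin{proof}
Assume that the system is not interior, so that some nonzero $\omega\in V$ is nonnegative on $X_i$. If $\omega$ has no zero there, the system is exterior. Otherwise it has a double zero $P$ and no other one. If some $\omega'\in V$ satisfies $\omega'(P)>0$, then $\omega+\eps\omega'$ is positive on $X_i$ for small $\eps>0$. If not, the system is critical. So one of the three cases holds, and (1)--(3) will show that they exclude each other.

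Statement (3) is clear. In case (2), some nonzero $\omega\in V$ has a double zero at $P$. It has no other zero on $X_i$ and keeps a constant sign, which gives the claim.

In case (1), each nonzero $\omega\in V$ has two simple zeros on $X_i$. Hence there is no common zero, and $X_i\to\P(V^*)$ is a covering of degree $2$. It factors through the circle of rays, which is also a connected double covering of $\P(V^*)$. This gives the homeomorphism. For $n=2$, take two points with opposite rays. For $n\geq 3$, take $n$ points whose rays are not contained in a closed half-plane.

Finally, the $\mu_j$ are independent, so $V$ depends continuously on them. Openness follows by compactness of $X_i$ and of $\P(V)$.
\end{proof}

\begin{cor}\label{up}
\begin{enumerate}
\item Let $d\in S_i$. Then $d\in\Sep(X)$ if and only if $X_i$ has an interior system in which each $\mu_j$ has $d_j$ atoms.
\item One has $\one\in\Sep(X)$ if and only if $X_i$ has a critical system of points.
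\item If $d\in\Sep(X)$ and $d\neq\one$, then $d+\Z_{\geq 0}^r\subseteq\Sep(X)$. In particular, $\one+e_i\in\Sep(X)$ implies $S_i\subseteq\Sep(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
Statements (1) and (2) follow from propositions \ref{crit} and \ref{tri} and lemma \ref{elim}(2). For (3), choose $i$ with $d_i\geq 2$. An interior system remains interior when atoms of small weight are added to the $\mu_j$.
\end{proof}

\section{Reduction to two components}\label{nets}

\subsection*{Context}
We assume $r\geq 2$. We fix two indices $i\neq j$ and, for each $l\neq i,j$, a measure $\mu_l$ on $X_l$.

\medbreak

By lemma \ref{elim}, the forms on which these measures vanish make up a space $W$ of dimension $3$, and some $\eta\in W$ is positive on $X_i$ and negative on $X_j$. Consider the affine plane $\mathbf{A}=\{\lambda\in W^*,\ \lambda(\eta)=1\}$. For a measure $\nu$ on $X_i$ or on $X_j$, and a point $P\in X_i\cup X_j$, set
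$$
b(\nu)=\frac{\nu|_W}{\nu(\eta)}\in\mathbf{A},\qquad \pi(P)=b(\delta_P).
$$
Let $K_i$ and $K_j$ be the convex hulls of $\pi(X_i)$ and $\pi(X_j)$. When $\nu$ runs over the measures on $X_i$, the point $b(\nu)$ runs over $K_i$, and similarly for $j$.

\begin{lem}\label{plane}
Let $\nu_i,\nu_j$ be measures on $X_i,X_j$.
\begin{enumerate}
\item Some combination of $\nu_i,\nu_j$ and the $\mu_l$ with positive coefficients is balanced if and only if $b(\nu_i)=b(\nu_j)$.
\item The system for $X_i$ made of $\nu_j$ and the $\mu_l$ is interior if and only if $b(\nu_j)$ is an interior point of $K_i$. In that case, every ray issued from $b(\nu_j)$ meets $\pi(X_i)$.
\end{enumerate}
The same holds with $i$ and $j$ exchanged.
\end{lem}

\begin{proof}
Since $\nu_i(\eta)>0>\nu_j(\eta)$, the equality $b(\nu_i)=b(\nu_j)$ means that $\nu_i+c\nu_j$ vanishes on $W$ for some $c>0$. Lemma \ref{elim}(2) gives (1).

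Let $V=\{\omega\in W,\ \nu_j(\omega)=0\}$, so that $W=V\oplus\R\eta$. The elements of $V$ are the affine functions on $\mathbf{A}$ which vanish at $b(\nu_j)$. This gives the equivalence in (2). The vector $\pi(P)-b(\nu_j)$ vanishes on $\eta$ and equals $\delta_P/\eta(P)$ on $V$. The last claim thus follows from proposition \ref{tri}(1).
\end{proof}

\begin{lem}\label{reduce}
Suppose that $\nu_i+\nu_j+\sum\mu_l$ is balanced and that $\nu_i$ and $\nu_j$ both have at least two atoms. Then there is a balanced measure with the same atoms outside $X_i\cup X_j$, and with a single atom on $X_i$ or on $X_j$.
\end{lem}

\begin{proof}
Let $p=b(\nu_i)=b(\nu_j)$. By proposition \ref{tri}, the corresponding systems for $X_i$ and for $X_j$ are interior. So a ray issued from $p$ contains points $\pi(Q_i)$ and $\pi(Q_j)$ with $Q_i\in X_i$ and $Q_j\in X_j$. By symmetry, we may assume that $\pi(Q_j)$ is on the segment $[p,\pi(Q_i)]$, hence in $K_i$. Then $b(\delta_{Q_j})=b(\nu)$ for some measure $\nu$ on $X_i$, and lemma \ref{plane}(1) applies.
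\end{proof}

We now let $i$, $j$ and the $\mu_l$ vary, and allow $r=1$.

\begin{prop}\label{dominant}
If $\one\notin\Sep(X)$, then $\Sep(X)=S_i$ for a unique $i$. Moreover, all systems of points for this component $X_i$ are interior.
\end{prop}

\begin{proof}
No system of points is critical, by corollary \ref{up}(2). The systems of points for a given $X_i$ form a connected torus, so they are all interior or all exterior. Call $i$ \textit{dominant} in the first case. By corollary \ref{up}, this happens exactly when $\one+e_i\in\Sep(X)$, and then $S_i\subseteq\Sep(X)$.

Let $d\in\Sep(X)$. Applying lemma \ref{reduce} repeatedly, we reach a balanced measure with several atoms on at most one component, and this component is among those with $d_i\geq 2$. As $\one\notin\Sep(X)$, there is exactly one such component $X_i$, and $i$ is dominant. Hence $\Sep(X)$ is the union of the $S_i$ with $i$ dominant. This union is not empty, by proposition \ref{canon}.

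Suppose that $i\neq j$ are both dominant, and take a Dirac mass for each $\mu_l$. By lemma \ref{plane}(2), the curve $\pi(X_j)$ lies in the interior of $K_i$, and so does $K_j$. In the same way, $K_i$ lies in the interior of $K_j$. This is impossible for nonempty compact subsets of the plane.
\end{proof}

\section{Separating morphisms of degree $g-1$}\label{theta}

\subsection*{Context}
In this section, $t:X\to\P^1$ is a separating morphism of type $\one$, with $\Im t>0$ on $X_+$. Its divisor of zeros is $D=P_1+\cdots+P_r$, with $P_m\in X_m$.

\medbreak

Let $P_m(x)$ be the point of $X_m$ where $t=x$. We take $\tau=\partial/\partial t$ near $D$ and write $\omega_m(x)=\omega(P_m(x))$. The residue theorem for $\omega/t$ reads
\begin{equation}\label{trace}
\sum_{m=1}^r\omega(P_m)=0\qquad\textrm{for all }\omega\in\Omega.
\end{equation}
So a form vanishing at $r-1$ of the $P_m$ vanishes at all of them. These forms make up a space $V_0$ of dimension $2$. A nonzero element of $V_0$ has exactly two zeros on each component.

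\subsection{Moving the points}
Fix $i$ and real numbers $\xi_m$, $m\neq i$. Let $V_\eps$ be the pencil of forms vanishing at the points $P_m(\eps\xi_m)$, $m\neq i$.

\begin{lem}\label{move}
Let $\varphi\in V_0$ and $k\geq 1$ satisfy $\varphi_m(\eps\xi_m)=b_m\eps^k+O(\eps^{k+1})$ for $m\neq i$. For small $\eps$, the pencil $V_\eps$ contains a form
$$
\varphi^\eps=\varphi+\eps^k\chi+O(\eps^{k+1}),\qquad\textrm{where}\quad\chi(P_i)=\sum_{m\neq i}b_m.
$$
\end{lem}

\begin{proof}
Let $U$ be a complement of $V_0$ in $\Omega$. Evaluation at the points $P_m(\eps\xi_m)$ is an isomorphism $U\to\R^{r-1}$ for $\eps=0$, hence for small $\eps$, and it is smooth in $\eps$. So $V_\eps$ has a unique element in $\varphi+U$. It has the stated expansion, with $\chi(P_m)=-b_m$ for $m\neq i$. The value $\chi(P_i)$ is given by (\ref{trace}).
\end{proof}

We shall apply the lemma to a basis $\varphi,\psi$ of $V_0$, which yields a basis $\varphi^\eps,\psi^\eps$ of $V_\eps$, and conclude as follows.

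\begin{rem}\label{parabola}
Suppose that there are points $Q_\eps(u)\in X_i$ such that, after multiplication of $\varphi^\eps$ and $\psi^\eps$ by positive constants,
$$
\big(\varphi^\eps(Q_\eps(u)),\ \psi^\eps(Q_\eps(u))\big)\longrightarrow(u^2-c,\ u)\qquad(\eps\to 0^+)
$$
for each $u\in\R$, with $c>0$. The limits for $u=0$ and $u=\pm2\sqrt{c}$ span a triangle with the origin in its interior. For small $\eps>0$, every nonzero element of $V_\eps$ therefore changes sign on $X_i$. By corollary \ref{up}, we get $S_i\subseteq\Sep(X)$.
\end{rem}

\subsection{When $2D$ is not canonical}

\begin{prop}\label{nontheta}
If $2D$ is not a canonical divisor, then $\Sep(X)=\N^r$.
\end{prop}

\begin{proof}
Fix $i$. No nonzero element of $V_0$ vanishes to order $3$ at $P_i$. So $V_0$ has a basis with $\varphi_i(x)=x^2+O(x^3)$ and $\psi_i(x)=x+O(x^2)$. The divisor of $\varphi$ is not $2D$, hence $\varphi_j'(0)\neq 0$ for some $j\neq i$. Take $\xi_j=-1/\varphi_j'(0)$ and the other $\xi_m$ equal to zero. Lemma \ref{move} gives
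$$
\varphi^\eps_i(u\sqrt{\eps})=\eps(u^2-1)+O(\eps^{3/2}),\qquad
\psi^\eps_i(u\sqrt{\eps})=u\sqrt{\eps}+O(\eps).
$$
By remark \ref{parabola}, $S_i\subseteq\Sep(X)$. This holds for every $i$, and $\one\in\Sep(X)$.
\end{proof}

\subsection{When $2D$ is canonical}
In this case, some $\theta\in\Omega$ has for divisor twice the polar divisor of $t$. Its zeros are double, so it does not change sign on any component. We call its sign on $X_m$ the \textit{sign of $X_m$ with respect to $t$}. These signs are defined up to a simultaneous change, and both occur by (\ref{stokes}).

\begin{prop}\label{thetanull}
Assume that $2D$ is canonical.
\begin{enumerate}
\item If $X_i$ is the only component with its sign, then $\Sep(X)\subseteq S_i\cup\{\one\}$.
\item If at least two components have the sign opposite to that of $X_i$, then $S_i\subseteq\Sep(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mu$ be a balanced measure with a single atom $Q$ on $X_i$. For suitable real $\alpha,\beta$, the divisor of $\omega=(\alpha+\beta t)^2\theta$ is twice the fibre of $t$ through $Q$. The form $\omega$ vanishes at $Q$ and keeps one and the same sign on all the other components. Since $\mu(\omega)=0$, all atoms of $\mu$ are in this fibre. So $\mu$ has type $\one$.

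(2) Set $a_m=\theta(P_m)$. We may assume that $a_i>0$ and $a_j,a_l<0$ with $j\neq l$. Take $\xi_j=a_l$, $\xi_l=-a_j$ and the other $\xi_m$ equal to zero. Then
$$
\sum_{m\neq i}a_m\xi_m=0,\qquad c:=-\sum_{m\neq i}a_m\xi_m^2=-a_ja_l(a_j+a_l)>0.
$$
The forms $\varphi=t^2\theta$ and $\psi=t\theta$ are a basis of $V_0$. Apply lemma \ref{move} to $\varphi$ with $k=2$ and $b_m=a_m\xi_m^2$, and to $\psi$ with $k=1$ and $b_m=a_m\xi_m$. This gives
$$
\varphi^\eps_i(\eps u)=\eps^2(a_iu^2-c)+O(\eps^3),\qquad
\psi^\eps_i(\eps u)=\eps\,a_iu+O(\eps^2).
$$
Remark \ref{parabola} applies again.
\end{proof}

\section{The separating semigroup}\label{classif}

\begin{thm}\label{main}
Let $X$ be a separating curve of genus $g\geq 2$ with $r=g-1$ real components.
\begin{enumerate}
\item If $X$ has no separating morphism of degree $g-1$, then $\Sep(X)=S_i$ for a unique $i$.
\item Otherwise, let $t$ be such a morphism and $D$ a fibre of $t$.
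\begin{enumerate}
\item If $g=3$, then $\Sep(X)=(S_1\cap S_2)\cup\{\one\}$.
\item If $g\geq 4$, if $2D$ is canonical and if some $X_i$ is the only component with its sign with respect to $t$, then $\Sep(X)=S_i\cup\{\one\}$.
\item In all remaining cases, $\Sep(X)=\N^r$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
A separating morphism has degree $g-1$ if and only if it has type $\one$. So (1) is proposition \ref{dominant}. In case (2), the morphism $t$ has degree at least $2$, hence $g\geq 3$.

If $g=3$, then $t$ is the hyperelliptic map, $2D$ is canonical and the two components have opposite signs. Proposition \ref{thetanull}(1), applied to both of them, gives one inclusion. The other one follows from proposition \ref{canon} and corollary \ref{up}(3).

In case (b), both parts of proposition \ref{thetanull} apply to $X_i$, since $r-1\geq 2$. In case (c), either $2D$ is not canonical and we use proposition \ref{nontheta}, or each sign is taken by at least two components and proposition \ref{thetanull}(2) applies to every $i$.
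\end{proof}

\begin{rem}
For $g\leq 4$, these semigroups were computed in \cite{ks,or1,or4}.
\end{rem}

\section{All cases occur}\label{occur}

\subsection*{Context}
In this section and the next one, $g\geq 4$.

\begin{prop}\label{path}
Let $(X^s)_{s\in[0,1]}$ be a continuous family of separating $(M-2)$-curves, whose components are numbered continuously. Suppose that $\Sep(X^0)=S_i$ and $\Sep(X^1)=S_j$ with $i\neq j$. Then $S_i\cup\{\one\}$ and $\N^r$ both occur among the $\Sep(X^s)$.
\end{prop}

\begin{proof}
Identify the real loci of the $X^s$. The spaces of real holomorphic forms, seen as spaces of functions, vary continuously with $s$. Hence an interior system of points remains interior for nearby $s$, and the sets
$$
O_l=\{s,\ \one+e_l\in\Sep(X^s)\}
$$
are open. The set $F=\{s,\ \one\in\Sep(X^s)\}$ is closed. Indeed, a limit of balanced measures of type $\one$ and total mass $1$ is balanced, so it has an atom on each component by proposition \ref{crit}.

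By theorem \ref{main}, each $s$ belongs to exactly one $O_l$, unless $\Sep(X^s)=\N^r$. As $[0,1]$ is connected, the latter case occurs. In particular $F$ is not empty. Let $s_0>0$ be its least element. The interval $[0,s_0)$ is connected and avoids $F$, so it lies in $O_i$ and meets no other $O_l$. By openness, $s_0\notin O_l$ for $l\neq i$. Theorem \ref{main} now gives $\Sep(X^{s_0})=S_i\cup\{\one\}$.
\end{proof}

\begin{thm}\label{all}
For every $g\geq 4$, each of the $2r+1$ semigroups $S_i$, $S_i\cup\{\one\}$ and $\N^r$ is the separating semigroup of an $(M-2)$-curve of genus $g$.
\end{thm}

\begin{proof}
Coppens \cite{cop} constructed a separating curve $X$ with invariants $(g,r)$ and separating gonality $(g+r+1)/2$, which equals $g$ here. Its semigroup is $S_i$, where $i$ can be chosen at will by renumbering.

Take an orientation preserving diffeomorphism of the closure of $X_+$ which exchanges $X_i$ with another boundary circle $X_j$. Join a conformal metric to its pullback by a segment of metrics. The doubles of these bordered Riemann surfaces form a family going from $S_i$ to $S_j$, and proposition \ref{path} applies.
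\end{proof}

\section{The hyperbolic semigroup}\label{hypsec}

Say that $X$ is \textit{exceptional} if, as a complex curve, it is trigonal with $g\geq 5$, or bielliptic with $g\geq 6$, or a smooth plane quintic.

\begin{thm}\label{hyp}
Let $X$ be a separating $(M-2)$-curve of genus $g\geq 4$ and let $d\in\Sep(X)$. Then $d\in\Hyp(X)$ if and only if one of the following holds:
\begin{enumerate}
\item $|d|\geq g+3$;
\item $|d|=g+2$, all $d_j$ are at most $2$, and $X$ is not exceptional.
\end{enumerate}
\end{thm}

We denote by $K$ a canonical divisor and begin with a statement on the complex curve.

\begin{lem}\label{veryample}
Let $E$ be an effective divisor of degree $g-4$. If $X$ is exceptional, $K-E$ is not very ample. If $X$ is not exceptional and $E$ is general, $K-E$ is very ample.
\end{lem}

\begin{proof}
First, $X$ is not hyperelliptic. Otherwise the morphism of proposition \ref{canon} would factor through the hyperelliptic map. This map would be separating of degree $2$, whereas $r\geq 3$. This settles the case $g=4$.

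Let $g\geq 5$. If $h^0(E)=1$, the Riemann--Roch theorem shows that $K-E$ is very ample exactly when $h^0(E+P+Q)=1$ for all points $P,Q$. If $h^0(E)\geq 2$, it shows that $K-E$ is very ample exactly when $h^0(E+P+Q)=h^0(E)$ for all $P,Q$.

Suppose that $X$ is exceptional. For a trigonal curve, any point is completed by two points to a moving divisor. For a bielliptic curve or a plane quintic, so is any divisor of degree $2$. If $h^0(E)=1$, we conclude that $K-E$ is not very ample. If $h^0(E)\geq 2$, the same points $P,Q$ impose at most one condition on $|K-E|$, because they already do so on $|K-E_0|$, where $E_0\leq E$ is the point or the divisor of degree $2$ that was completed. So $K-E$ is not very ample either.

Suppose that $X$ is not exceptional. If $g=5$, no divisor of degree $3$ moves. If $g\geq 6$, the theorems of Martens and Mumford \cite[IV, (5.1) and (5.2)]{acgh} give $\dim W^s_{g-2}\leq g-4-2s$ for $s\geq 1$, whenever this locus is nonempty. The moving divisors of degree $g-2$ thus form a family of dimension at most $g-5$. A general $E$ is contained in none of them.
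\end{proof}

\begin{proof}[Proof of theorem \ref{hyp}]
Let $D$ be the set of atoms of a balanced measure $\sum\mu_j$ of type $d$. If $d=\one$, then $h^0(D)=2$ by section \ref{theta}, so $d\notin\Hyp(X)$. Otherwise, choose $i$ with $d_i\geq 2$. The system $(\mu_j)_{j\neq i}$ is interior. Its pencil $V$ contains all forms vanishing on $D$ and has no common zero on $X_i$. Hence $h^0(K-D)\leq 1$. By remark \ref{count}, $D$ is nonspecial as soon as some $d_j\geq 3$.

\medbreak

\noindent\textbf{Step 1: necessity.}
Suppose that $D$ is very ample. If $h^0(D)=3$, then $X$ is a plane curve of degree $|d|\geq g+1$, which is impossible for $g\geq 4$. So $h^0(D)\geq 4$. Either $|d|\geq g+3$, or $|d|=g+2$ and $D\sim K-E$ with $E$ effective of degree $g-4$. In the second case all $d_j$ are at most $2$, and $X$ is not exceptional by lemma \ref{veryample}.

\medbreak

\noindent\textbf{Step 2: the case $|d|\geq g+3$.}
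We first make $D$ nonspecial. This needs a proof only if all $d_j$ are at most $2$. Take $j\neq i$ with $d_j=2$. Each element of $V$ has at least two zeros on every component, hence exactly two if it is nonzero. If all of $V$ vanished at both atoms of $\mu_j$, some nonzero element would have a third zero on $X_j$. So at most one element of $\P(V)$ vanishes at both atoms. By proposition \ref{tri}(1), we may take as atoms on $X_i$ the two zeros of any other element. Then no nonzero form vanishes on $D$.

The $\delta_P$, $P\in D$, now span $\Omega^*$. So the positive relation between them persists when the points move slightly along $X(\R)$. The divisors obtained in this way are Zariski dense among effective divisors of degree $|d|$. A general effective divisor of degree at least $g+3$ is very ample (Halphen's theorem, \cite[IV.6.1]{har}). Hence $d\in\Hyp(X)$.

\medbreak

\noindent\textbf{Step 3: the case $|d|=g+2$.}
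Assume (2). Exactly three $d_j$ are equal to $2$. Let $E$ be the sum of the atoms on the $g-4$ other components. The system stays interior when these atoms move slightly, so we may assume that $K-E$ is very ample (lemma \ref{veryample}).

All zeros of the nonzero elements of $V$ are real, two on each component. So $V$ defines a separating morphism. It has at most one base point on each component, since it is not constant there. It has none on $X_i$. It has none on another $X_j$ with $d_j=2$: otherwise some nonzero form of $V$ would have a double zero there and no other, and $\mu_j$ would not vanish on it. The base divisor of $V$ is therefore $E$. The morphism has type $d$ and its fibres are equivalent to $K-E$.
\end{proof}

\part{Application to plane curves}

\section*{Notations}

Let $X\subset\P^2$ be a nonsingular real curve of degree $m$, with equation $f=0$. Its real holomorphic forms are the Poincar\'e residues $\omega_G$, where $G$ is a real form of degree $m-3$. In the chart $z=1$, the form $\omega_G$ is $G\,dx/f_y$. Its divisor is cut out by $G$. For odd $m$, exactly one real component is not an oval. It is the \textit{pseudoline} $J$.

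\section{Sextics with nine ovals}\label{sextics}

For curves of genus $4$, the separating semigroup depends only on the rigid isotopy class of the canonical model on its quadric \cite{or4}. For plane sextics the situation is the opposite one.

\begin{thm}\label{sextic}
There is a connected family of nonsingular separating plane sextics, with nine empty ovals, in which all $19$ semigroups of theorem \ref{all} for $g=10$ occur. In particular, two rigidly isotopic plane $(M-2)$-curves can have separating gonalities $9$ and $10$.
\end{thm}

\begin{proof}
\textbf{Step 1: the family.}
The cubics $A=x^3-xz^2$ and $B=y^3-yz^2$ meet transversally at nine real points $P_1,\ldots,P_9$ of the chart $z=1$, in which we evaluate all forms. These points impose independent conditions on sextics, and any eight of them impose independent conditions on cubics.

Let $\delta>0$ be a small constant, depending only on $A$ and $B$. Choose a bounded convex open set $\mathcal{R}$ of real sextic forms, whose closure consists of forms positive at the nine points, and which meets each of the sets
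$$
\mathcal{R}_i=\{R,\ R(P_j)<\delta^2R(P_i)\textrm{ for all }j\neq i\}.
$$
For $R\in\mathcal{R}$, let $X_R$ be the curve $A^2+B^2=\eps R$, where $\eps>0$ is small. Its real locus is nonsingular and consists of nine ovals $X_1,\ldots,X_9$. In the local coordinates $(A,B)/\sqrt{\eps}$ at $P_j$, the oval $X_j$ is $\mathcal{C}^1$-close to the circle of radius $\sqrt{R(P_j)}$ centred at the origin.

A singular $X_R$ has at least two conjugate singular points. This is a condition of codimension at least two. So the set $\mathcal{R}'$ of those $R$ for which $X_R$ is nonsingular is connected and dense in $\mathcal{R}$. Each real cubic $\alpha A+\beta B$ meets each oval twice, which accounts for all $18$ intersection points. Hence $X_R$ is separating for $R\in\mathcal{R}'$, with $r=9=g-1$.

\medbreak

\noindent\textbf{Step 2: one large oval.}
Let $R\in\mathcal{R}'\cap\mathcal{R}_i$ and set $\rho=\sqrt{\eps R(P_i)}$. Take any points $Q_j\in X_j$, $j\neq i$. At these points, $|A|$ and $|B|$ are at most $2\delta\rho$. The $Q_j$ are close to eight points imposing independent conditions. So every nonzero real cubic through them is proportional to
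$$
G=\alpha A+\beta B+G',\qquad\alpha^2+\beta^2=1,
$$
where $|G'|\leq C\delta\rho$ near $P_i$, with $C$ depending only on $A$ and $B$. On $X_i$, the function $\alpha A+\beta B$ takes values above $\rho/2$ and below $-\rho/2$. We choose $\delta<1/(2C)$. Then $G$ changes sign on $X_i$, and so does $\omega_G$.

Thus all systems of points for $X_i$ are interior. By corollary \ref{up} and theorem \ref{main}, $\Sep(X_R)=S_i$. Proposition \ref{path}, applied to paths in $\mathcal{R}'$, provides the other ten semigroups.
\end{proof}

\section{Curves attaining Orevkov's inequality}\label{extremal}

\subsection*{Context}
Here $X$ is a separating plane curve of odd degree $m=2k+1$. We set $N_k=k(k+1)/2$, the dimension of the space of forms of degree $k-1$.

\medbreak

For a nonzero real form $H$ of degree $k-1$, the form $\omega_{H^2}$ does not change sign on any component, and this sign does not depend on $H$. In this section we call it the \textit{sign} of the component. Let $n(X)$ be the number of components with the same sign as $J$, including $J$. In the notation of \cite{or2}, one has $n(X)=\Lambda^{\mathrm{p}}_++\Lambda^{\mathrm{n}}_-+1$, see \cite[section 4]{or2}. For an $(M-2)$-curve, the first inequality of \cite[Theorem 1.1]{or2} is
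\begin{equation}\label{orev}
n(X)\geq N_k-1.
\end{equation}
Equality is impossible for odd $k$, by \cite[Remark 1.8]{or2}.

\subsection{Existence}
We use Hilbert's construction \cite{hil}, as Orevkov does for $M$-curves in \cite[section 5]{or2}, but with another starting curve. Fix a circle $E$ in the affine plane.

\begin{lem}\label{hilbert}
Suppose that $X(\R)$ meets $E$ transversally at $2m$ points and that, along $E$, the complex orientation of $X$ points alternately inwards and outwards. Choose an orientation of $E$ and an arc $\alpha$ of $E\smallsetminus X$. There is a nonsingular separating curve $X'$ of degree $m+2$ with the following properties.
\begin{enumerate}
\item The oriented curve $X'(\R)$ is obtained from $X(\R)\cup E$ by smoothing the crossings according to the orientations.
\item The component of $X'$ which runs along $\alpha$ meets $E$ transversally at $2(m+2)$ points. These lie in the same cyclic order on both curves, and the other components avoid $E$.
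\item A component of $X'$ which runs along an arc of $X$ has the sign of this arc if the arc is outside $E$, and the opposite sign if it is inside.
\end{enumerate}
\end{lem}

\begin{proof}
See appendix \ref{aphilb}.
\end{proof}

\begin{thm}\label{sharp}
For every even $k\geq 2$, there is a separating $(M-2)$-curve of degree $2k+1$ with equality in (\ref{orev}).
\end{thm}

\begin{proof}
We prove by induction that there is such a curve with an oval $O$ whose sign is opposite to that of $J$, and which meets $E$ transversally at $2m$ points, in the same cyclic order on both curves.

\medbreak

\noindent\textbf{Step 1: degree $5$.}
Take three lines bounding a small equilateral triangle centred at the centre of $E$, with equations $l_1,l_2,l_3$ positive inside the triangle. For small $\delta>0$, the cubic $l_1l_2l_3=\delta z^3$ has an oval inside the triangle, and its pseudoline meets $E$ at six points. Number them along $E$ so that the pseudoline runs through them in the order $1,2,5,6,3,4$, the arcs $12$, $56$ and $34$ being inside $E$. The crossings are alternately inward and outward. The two components of the cubic have opposite signs, by (\ref{stokes}).

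Apply lemma \ref{hilbert}, with $E$ oriented by decreasing numbers and with $\alpha$ the arc from $2$ to $1$. The quintic obtained has five components. Three ovals run along the three inner arcs. One oval comes from the oval of the cubic. The last component runs along the three outer arcs, and it is the pseudoline. By lemma \ref{hilbert}(3), the fourth oval has the sign of the pseudoline and the first three have the other sign. So $n=2=N_2-1$, and we take for $O$ the oval which runs along $\alpha$.

\medbreak

\noindent\textbf{Step 2: from $m$ to $m+4$.}
Apply lemma \ref{hilbert} to $X$, with $E$ oriented against the cyclic order given by $O$, and with any arc $\alpha$. The union $O\cup E$ is replaced by $2m$ components, each running along one arc of $O$ and one arc of $E$. They avoid $J$, so they are ovals. The number of components and the genus both increase by $2m-1$. Hence $X'$ is again an $(M-2)$-curve. Let $O'$ be its oval running along $\alpha$.

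Repeat the operation with $X'$ and $O'$, and call $X''$ the result. Its components are of three kinds.
\begin{itemize}
\item The components of $X$ other than $O$. Their signs have changed twice or not at all.
\item The $2m-1$ ovals created in the first operation, other than $O'$. Each lies on the same side of $E$ as its arc of $O$. So all of them now have the sign of $O$, opposite to that of $J$.
\item The $2(m+2)$ ovals created in the second operation. Half of them have each sign.
\end{itemize}
Therefore $n(X'')=n(X)+m+2$, while $N_{k+2}-N_k=2k+3=m+2$. In the second operation, we choose the arc $\alpha$ on a new oval whose sign is opposite to that of $J$. This completes the induction.
\end{proof}

\subsection{The semigroup of an extremal curve}

\begin{thm}\label{extrsep}
Let $X$ be a separating $(M-2)$-curve of degree $2k+1\geq 5$ with equality in (\ref{orev}). Then $\Sep(X)$ is the set of all $d\in\N^r$ whose coordinate on the pseudoline is at least $2$.
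\end{thm}

\begin{proof}
Let $Y$ be the union of the $N_k-1$ components with the sign of $J$, and let $\mu$ be a balanced measure. Following \cite{or2}, we first check that no nonzero real form $H$ of degree $k-1$ vanishes at all atoms of $\mu$ on $Y$. Otherwise, $\mu(\omega_{H^2})=0$ forces $H$ to vanish at all atoms of $\mu$. Then $H$ meets $J$, and meets each of the $g-2$ ovals at least twice. B\'ezout's theorem gives
$$
(k-1)(2k+1)\geq 2g-3=4k^2-2k-3,
$$
which is false for $k\geq 2$.

In particular, $\mu$ has at least $N_k$ atoms on $Y$. So $\one\notin\Sep(X)$, and $\Sep(X)=S_i$ for some $X_i\subseteq Y$. Suppose that $X_i$ is an oval. Fix a point on each other component. This system is interior by proposition \ref{dominant}. By proposition \ref{tri}(1), passing to the opposite ray defines a continuous involution $P\mapsto P'$ of $X_i$. For every $P$, the points $P$, $P'$ and the fixed points are the atoms of a balanced measure.

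Exactly $N_k$ of these atoms lie on $Y$. Choose homogeneous coordinates for them, continuously along $X_i$; this is possible because $X_i$ is an oval. Let $\Delta(P)$ be the determinant of the monomials of degree $k-1$ at these $N_k$ points, with $P$ and $P'$ in the first two rows. By the first paragraph, $\Delta$ never vanishes. But $\Delta$ is continuous on $X_i$ and $\Delta(P')=-\Delta(P)$. This contradiction shows that $X_i=J$.
\end{proof}

\begin{rem}
The case $k=2$ concerns plane quintics, which are the subject of \cite{mago}.
\end{rem}

\section{Conclusion}

For $(M-2)$-curves, the list of separating semigroups up to renumbering is the same in all genera $g\geq 4$. The reason is that the pencils of section \ref{pencils} have only two free zeros. When $r=g+1-2s$ with $s\geq 2$, the same elimination leaves a space of dimension $2s$ with $4s-2$ free zeros, and proposition \ref{tri} no longer applies.

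\begin{question}
Fix $s\geq 2$. Is the number of separating semigroups of curves with $r=g+1-2s$, counted up to renumbering, bounded independently of $g$?
\end{question}

\appendix

\section{Proof of lemma \ref{hilbert}}\label{aphilb}

Let $q$ be an equation of $E$, negative inside $E$. Let $h$ be a product of $m+2$ real linear forms, each vanishing at two points of $\alpha$, all these points being distinct. We take for $X'$ the curve
$$
qf+\eps h=0,
$$
with $|\eps|$ small. The only singular points of $qf=0$ are the $2m$ real crossings, and $h$ does not vanish there. So $X'$ is nonsingular.

Work in the affine chart near $E$. The function $h$ has an even number of zeros on $\alpha$ and no other zero on $E$. It thus has the same sign at all crossings. At each crossing, $X'(\R)$ lies in the two quadrants where $qf$ has the sign of $-\eps h$.

Along $E$, the sign of $f$ changes at each crossing, and the direction of $X$ alternates. Hence the complex orientation of $X$ agrees with the boundary orientation of $\{f>0\}$ at all crossings, or at none. The orientation of $E$ is the boundary orientation of $\{q>0\}$ or its opposite. So, for one of the two signs of $\eps$, all crossings are smoothed according to the orientations. A smoothing of this kind of two separating curves is separating and inherits their complex orientations (\cite[section 3.7]{rok}, \cite{fie}). This proves (1).

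The curve $X'$ meets $E$ exactly at the zeros of $h$. Near a compact subarc of $\alpha$ containing these zeros, $X'(\R)$ is a graph over $E$. This proves (2).

Finally, let $H$ be a form of degree $k$. Near a point of $X(\R)\smallsetminus E$, the form $\omega_{H^2}$ of $X'$ tends, as $\eps\to 0$, to the form on $X$ given by $(H^2/q)\,dx/f_y$. Its sign is the sign of the component of $X$ multiplied by the sign of $q$. This proves (3).
\qed

\end{document}
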